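\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{{\rm ex}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\lv}{{\rm lv}}

\title{Clumsy packings without decomposition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An {\em $H$-packing} of a graph $G$ is a family of copies of $H$ in $G$, no two of which share an edge.
Write $\cl(G,H)$ for the least size of an $H$-packing of $G$ to which no further copy can be added.
Axenovich, Kaufmann, and Yuster showed that every fixed non-empty graph $H$ satisfies
$$
\cl(K_n,H)=\frac{\binom n2-\ex(n,H)}{|E(H)|}+o(\ex(n,H)),
$$
with error $O(n)$ for complete graphs and bipartite graphs, and $O(1)$ for forests.
Their proof rests on Wilson's theorem, on its extension to graphs of large minimum degree, and on Yuster's theorem on packing trees.
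We give a short proof of the full statement that uses none of these.
It quotes only the theorems of Tur\'an and Erd\H{o}s--Stone, and for bipartite $H$ it quotes nothing.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given graphs $G$ and $H$, a {\em copy} of $H$ is a subgraph of $G$ isomorphic to $H$, and an {\em $H$-packing} of $G$ is a family of pairwise edge-disjoint copies.
An edge is {\em covered} if it lies in a member of the packing, and $H$ {\em decomposes} $G$ if some packing covers all edges.
Wilson \cite{W} proved that $H$ decomposes every large complete graph that meets the necessary divisibility conditions.
The same is true of large $n$-vertex graphs with minimum degree at least $(1-\epsilon_H)n$, for some $\epsilon_H>0$ \cite{BKLO,G,K}.
When $H$ is a tree, minimum degree $n/2$ is enough, by a theorem of Yuster \cite{Y}.

This note concerns packings that are as small as possible subject to being {\em maximal}, meaning that the uncovered edges contain no copy of $H$.
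Such packings are called {\em clumsy}, and their size is denoted by $\cl(G,H)$.
The name goes back to work of Gy\'arf\'as, Lehel, and Tuza \cite{GLT} on dominoes, and the graph parameter is due to Axenovich, Kaufmann, and Yuster \cite{AKY}.
Write $||G||$ for $|E(G)|$, and $\ex(n,H)$ for the maximum of $||F||$ over $H$-free graphs $F$ on $n$ vertices.
A maximal packing of $K_n$ leaves at most $\ex(n,H)$ edges uncovered, so
\begin{equation}\label{e:lower}
\cl(K_n,H)\ \ge\ \frac{||K_n||-\ex(n,H)}{||H||}\;.
\end{equation}
The main theorem of \cite{AKY} says that this bound is nearly attained.

\begin{theorem}[{\cite[Theorem 1]{AKY}}]\label{t:main}
For every fixed graph $H$ with at least one edge,
$$
\cl(K_n,H)=\frac{||K_n||-\ex(n,H)}{||H||}+o(\ex(n,H))\;.
$$
The error term is $O(n)$ when $H$ is complete or bipartite, and $O(1)$ when $H$ is a forest.
\end{theorem}

The proof in \cite{AKY}, which is the only one we know of, applies all three decomposition theorems above.
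Wilson's theorem handles non-bipartite $H$.
For bipartite $H$, the complement of an extremal graph is trimmed and then padded with new vertices, until it meets the degree and divisibility conditions of \cite{BKLO,G,K}.
For forests, a packing built from Hamilton cycles prepares the ground for Yuster's theorem.

In Section \ref{s:clique} we prove Theorem \ref{t:main} without these tools.
The main observation is that stars with the same set of leaves form a complete bipartite graph, which is easy to pack.
If the complement of a graph is $K_{k,k}$-free, then simply cutting the neighborhoods into consecutive pieces, in any order of the vertices, gives stars with only $O(n)$ different leaf sets.
This settles the bipartite case.
For forests, one greedy pass through the vertices brings the number of leaf sets down to $O(1)$.
Wilson's theorem is replaced by a recursion and a first moment calculation.

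Several ingredients are borrowed.
The division into cases and the reduction (\ref{e:upper}) below come from \cite{AKY}, as does the use of a pendant edge of $H$ to cover a prescribed edge.
The packing statements of Lemmas \ref{l:clique} and \ref{l:general} are well-known weak forms of Wilson's theorem; see also \cite{EH}.
The first is proved here by the standard device of filling in the groups of a transversal design, and the proof of the second is in the spirit of one round of R\"odl's nibble \cite{R}.
Lemma \ref{l:stars} reproves the known fact that every bipartite graph decomposes some complete bipartite graph; see H\"aggkvist \cite{H} and F\"uredi, Riet, and Tyomkyn \cite{FRT}.
The latter paper, which completes partial packings by adding new vertices, is the closest in method to our forest case.
It also works with leaf sets of stars and degeneracy orders, pushes the uncovered edges onto a bounded set of vertices, and then groups them by common neighborhoods.

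Our implied constants are much larger than the explicit ones that the proofs in \cite{AKY} give for cliques and forests.
The results of \cite{AKY} on hypercubes and planar tilings are independent of Theorem \ref{t:main} and are not treated here.

\section{Clumsy packings of complete graphs}\label{s:clique}

Throughout, $H$ has $k$ vertices and $h$ edges, and implied constants may depend on $H$.
For $n\ge k$, deleting the isolated vertices of $H$ changes neither $\cl(K_n,H)$ nor $\ex(n,H)$, so we assume that there are none.
If $h=1$, then $\cl(K_n,H)=||K_n||$ and $\ex(n,H)=0$, and the error term vanishes. So we also assume that $h\ge2$.

Let $T(n,r)$ be the $n$-vertex graph whose complement consists of $r$ disjoint cliques with orders differing by at most one.
It is $H$-free when $r<\chi(H)$. We quote two results.
Tur\'an's Theorem \cite{T} states that $\ex(n,K_m)=||T(n,m-1)||$.
The Erd\H{o}s--Stone Theorem \cite{ESt}, in the form given in \cite{ESi}, states that $\ex(n,H)=||T(n,\chi(H)-1)||+o(n^2)$.

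Let $\lv(G,H)$ be the least number of edges that an $H$-packing of $G$ leaves uncovered.
Every $H$-free graph $F$ on $n$ vertices, with complement $\overline F$, satisfies
\begin{equation}\label{e:upper}
\cl(K_n,H)\ \le\ \frac{||K_n||-||F||}{h}+\lv(\overline F,H)\;.
\end{equation}
To see this, extend a largest $H$-packing of $\overline F$ to a maximal $H$-packing of $K_n$.
No added copy lies inside $F$, so each uses up one of the $\lv(\overline F,H)$ uncovered edges of $\overline F$.

In view of (\ref{e:lower}), Theorem \ref{t:main} needs only upper bounds.
The four subsections obtain them from (\ref{e:upper}), taking $F=T(n,\chi(H)-1)$ when $\chi(H)\ge3$, and $F$ extremal when $\chi(H)=2$.

\subsection{$H$ is complete}

\begin{lemma}\label{l:clique}
For each fixed $m\ge2$ we have $\lv(K_n,K_m)=O(n)$.
Consequently, $\cl(K_n,K_m)\le(||K_n||-\ex(n,K_m))/||K_m||+O(n)$.
\end{lemma}

\begin{proof}
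Put $f(n)=\lv(K_n,K_m)$, $R=m\cdot m!$, and $C=m^3R^2$.
We show by induction that $f(n)\le C(n-R)$ for all $n>R$.
If $n\le mR$, this holds because $f(n)\le n^2\le C$.

If $n>mR$, write $n=mq+r$ with $q\equiv1\pmod{m!}$ and $0\le r<R$.
Split the vertices into the sets $V_i=\{i\}\times\mathbb Z_q$, $1\le i\le m$, and a set $Z$ of size $r$.
Since $1,\ldots,m-1$ are invertible modulo $q$, the cliques
$$
\{(i,a+ib):1\le i\le m\},\qquad a,b\in\mathbb Z_q,
$$
cover each edge between two different sets $V_i$ exactly once.
In each $V_i\cup Z$ take a largest $K_m$-packing, and discard its at most $R^2$ members that have an edge inside $Z$.
All the cliques that remain are edge-disjoint, so $f(n)\le mf(q+r)+C$.
Now $R<n/m\le q+r<n$, and
$$
m(q+r-R)=n-R-(m-1)(R-r)\le n-R-1\;.
$$
By induction, $f(n)\le C(n-R-1)+C=C(n-R)$.

For the second statement, pack each clique of the complement of $T(n,m-1)$, and apply (\ref{e:upper}) and Tur\'an's Theorem.
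\end{proof}

\subsection{$\chi(H)\ge3$}

Here $\ex(n,H)\ge\lfloor n^2/4\rfloor$, so an error of $o(n^2)$ is enough.

\begin{lemma}\label{l:general}
For each fixed $H$ we have $\lv(K_n,H)=o(n^2)$.
Consequently, $\cl(K_n,H)\le(||K_n||-\ex(n,H))/h+o(n^2)$.
\end{lemma}

\begin{proof}
Let $\rho_n=\lv(K_n,H)/\binom n2$ and $\rho=\limsup\rho_n$.
Fix $m\ge2$ and let $n\to\infty$.
Take a largest $K_m$-packing of $K_n$ and call its members {\em blocks}.
Into each block, independently, put a largest $H$-packing of $K_m$ with its vertices permuted uniformly at random.
Let $L$ be the graph of all edges of $K_n$ that these copies of $H$ do not cover.
By Lemma \ref{l:clique}, in every outcome $||L||\le\rho_m\binom n2+O(n)$.

Only $O(n^{k-1})$ injections $V(H)\to V(K_n)$ send two edges of $H$ into the same block, since the image of one edge determines the block and leaves at most $m$ choices for some third vertex.
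Under any other injection, the $h$ edges land in $L$ independently, each with probability at least $\rho_m$.
So we can fix an outcome in which $H$ has at least $(\rho_m^h-o(1))n^k$ embeddings into $L$.

Now add a maximal $H$-packing of $L$.
Each of these embeddings uses an edge that this packing covers, and no edge is used by more than $2hn^{k-2}$ embeddings.
Hence at least $(\rho_m^h-o(1))n^2/(2h)$ edges of $L$ become covered, which gives
$$
\rho\ \le\ \rho_m-\rho_m^h/h\qquad\text{for every }m\ge2\;.
$$
Letting $m$ run through a sequence with $\rho_m\to\rho$, we get $\rho\le\rho-\rho^h/h$. Thus $\rho=0$.

For the second statement, pack each clique of the complement of $T(n,\chi(H)-1)$, and apply (\ref{e:upper}) and the Erd\H{o}s--Stone Theorem.
\end{proof}

\subsection{$\chi(H)=2$}

From now on $H$ is bipartite, $s=k!$, and a {\em star} is a copy of $K_{1,s}$.
Since $H\subseteq K_{k,k}$, every $H$-free graph $F$ has the following property, and we use nothing else about $F$ when packing $\overline F$:
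\begin{equation}\label{e:common}
\text{any $k$ vertices have fewer than $k$ common neighbors in $F$.}
\end{equation}

\begin{lemma}\label{l:stars}
There is a constant $C=C(H)$ with the following property.
If $G$ is an edge-disjoint union of stars that have at most $b$ different leaf sets, then $\lv(G,H)\le Cb$.
\end{lemma}

\begin{proof}
We first show that $H$ decomposes $K_{s,t}$ for some $t$.
Let $A$ and $B$ be the color classes of $H$, labeled so that $A\subseteq[s]=\{1,\ldots,s\}$.
For $v\in B$, the size of $N(v)$ divides $s$, so we can arrange $[s]$ in a rectangular array whose first row is $N(v)$.
The cyclic shifts taking rows to rows, and preserving columns, form a subgroup $\Gamma_v$ of the symmetric group $S_s$.
The sets $\gamma(N(v))$, $\gamma\in\Gamma_v$, are the rows, and so they partition $[s]$.

Let $T=\{(v,\pi\Gamma_v):v\in B,\ \pi\in S_s\}$, where $\pi\Gamma_v$ is a left coset, and let $t=|T|$.
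For each $\pi\in S_s$, embed $H$ into the complete bipartite graph with parts $[s]$ and $T$ by
$$
u\mapsto\pi(u)\quad(u\in A),\qquad\qquad v\mapsto(v,\pi\Gamma_v)\quad(v\in B)\;.
$$
The vertex $(v,\pi\Gamma_v)$ occurs exactly in the copies indexed by $\pi\gamma$, $\gamma\in\Gamma_v$.
Its neighborhoods $\pi\gamma(N(v))$ in these copies partition $[s]$. So every edge is covered exactly once.

The stars of $G$ with a given leaf set form a complete bipartite graph $K_{s,j}$.
It splits into copies of $K_{s,t}$ and fewer than $st$ further edges, so we may take $C=st$.
\end{proof}

\begin{lemma}\label{l:bip}
If $H$ is bipartite, then $\lv(\overline F,H)=O(n)$ for every $H$-free graph $F$ on $n$ vertices.
Consequently, $\cl(K_n,H)\le(||K_n||-\ex(n,H))/h+O(n)$.
\end{lemma}

\begin{proof}
Let $V(F)=[n]$.
For each vertex $x$, list its neighbors $y>x$ in $\overline F$ in increasing order.
Cut the list into consecutive pieces of length $s$, dropping fewer than $s$ entries at the end.
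Each piece is the leaf set of a star centered at $x$.
These stars are edge-disjoint and contain all but at most $sn$ edges of $\overline F$.

Call a leaf set $y_1<\cdots<y_s$ {\em short} if $y_{i+1}-y_i\le k$ for all $i$.
There are at most $k^{s-1}n$ short sets.
If the leaf set of a star is not short, then its center $x$ is adjacent in $F$ to all of $y+1,\ldots,y+k$, for some leaf $y$.
By (\ref{e:common}) there are at most $kn$ such pairs $(x,y)$, and each pair is an edge of at most one star.
So there are at most $(k^{s-1}+k)n$ leaf sets in all, and Lemma \ref{l:stars} gives the first statement.
The second follows from (\ref{e:upper}) with $||F||=\ex(n,H)$.
\end{proof}

If $H$ contains a cycle, say of length $\ell$, then this error is $o(\ex(n,H))$, by the deletion argument of Erd\H{o}s \cite{E}.
Indeed, for any fixed $c>0$, the random graph $G(n,c/n)$ has on average $c(n-1)/2$ edges and at most $c^\ell$ cycles of length $\ell$.
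Removing an edge from each such cycle shows that $\ex(n,H)\ge c(n-1)/2-c^\ell$ for $n\ge c$. Hence $\ex(n,H)/n\to\infty$.

\subsection{$H$ is a forest}

As $h\ge2$, either a matching or $K_{1,n-1}$ is $H$-free.
So $\ex(n,H)\ge\lfloor n/2\rfloor$, and the next lemma completes the proof of Theorem \ref{t:main}.

\begin{lemma}\label{l:forest}
If $H$ is a forest, then $\lv(\overline F,H)=O(1)$ for every $H$-free graph $F$ on $n$ vertices.
Consequently, $\cl(K_n,H)\le(||K_n||-\ex(n,H))/h+O(1)$.
\end{lemma}

\begin{proof}
Let $G=\overline F$ and $w=k^2(k+s+2)$. We may assume that $n\ge w$.
Fix any set $W$ of $w$ vertices, and let $Z$ consist of $W$ and all vertices with at least $k$ $F$-neighbors in $W$.
By (\ref{e:common}), $|Z|\le w+k\binom wk=O(1)$.
We shall reduce $G$, up to $O(1)$ edges, to a union of stars with all their leaves in $Z$.

Start with a maximal $H$-packing of $G-Z$, and let $L$ be the spanning subgraph of $G-Z$ formed by the uncovered edges.
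The forest $H$ embeds greedily into any graph of minimum degree at least $k$, so every subgraph of $L$ has a vertex of degree less than $k$.
We can therefore order the vertices of $L$ as $x_1,\ldots,x_p$ so that each has fewer than $k$ later neighbors in $L$.

We enlarge the packing in steps $i=1,\ldots,p-k$.
Step $i$ adds at most $k+s$ copies of $H$, using only edges of $L$ and edges between $X_i=\{x_i,\ldots,x_{i+k-1}\}$ and $W$.
Before adding each copy, we choose a set $Y\subseteq W$ of $k$ vertices that is completely joined to $X_i$ by uncovered edges of $G$.
This is always possible.
At most $k^2$ vertices of $W$ have an $F$-neighbor in $X_i$.
The covered edges between $X_i$ and $W$ come from steps $j$ with $i-k<j\le i$, whose copies have at most $k^2(k+s)$ vertices in total.
So at least $k^2\ge k$ vertices of $W$ are available.

Let $v$ be a leaf of $H$ and $u$ its neighbor, and fix a proper $2$-coloring of $H$. Step $i$ has two parts.
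\begin{itemize}
\item[(a)] Cover each edge $x_ix_j$ of $L$ with $j>i$ by a copy of $H$, as follows.
Map $u$ to $x_i$ and $v$ to $x_j$, the rest of the color class of $u$ into $X_i\setminus\{x_i,x_j\}$, and the rest of the class of $v$ into $Y$.
All edges of this copy other than $x_ix_j$ run between $X_i$ and $Y$. This part adds fewer than $k$ copies.
\item[(b)] While the number of uncovered edges of $G$ between $x_i$ and $Z$ is not divisible by $s$, add a copy of $H$ between $X_i$ and $Y$ in which $v$ is mapped to $x_i$.
Each such copy lowers that number by exactly one, so this part adds fewer than $s$ copies.
\end{itemize}
Later steps use no edge between $x_i$ and $Z$.

After the last step, every uncovered edge of $G$ either lies inside the bounded set $Z\cup\{x_i:i>p-k\}$, or joins some $x_i$ with $i\le p-k$ to $Z$.
By (b), the edges of the second kind split into stars with leaves in $Z$.
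These have at most $\binom{|Z|}{s}=O(1)$ leaf sets, so Lemma \ref{l:stars} gives the first statement.
The second again follows from (\ref{e:upper}) with $||F||=\ex(n,H)$.
\end{proof}

\end{document}
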